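\documentclass[preprint,11pt,number,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\MS}{\ensuremath{\overline{\mathrm{MS}}}}
\newcommand{\ep}{\epsilon}
\newcommand{\z}[1]{\zeta_{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\I}[1]{[\![\,#1\,]\!]}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\begin{document}
\begin{frontmatter}
\title{Kinetic mixing at five loops\\
\large RGEs for Abelian gauge theories with arbitrary Dirac fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a gauge group contains several $\U$ factors, their couplings run as a
matrix. The renormalization group equations of this matrix are known to four
loops, and those of the fermion masses to three. We add one order to both for
$\U^n$ theories with Dirac fermions of arbitrary charges, in the \MS\ scheme.
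The five-loop beta function contains twelve tensor structures. Two pairs of
them coincide in every theory with a single gauge coupling, so the known
results for QED and QCD do not determine it by a replacement rule. We separate
the first pair with a formula for dressed photon lines. For the second we
compute in closed form the three-loop quenched beta function with photon
propagators of exponents $1+\delta$ and $1-\delta$, which generalizes Rosner's
coefficient. We also obtain the $\alpha^5\alpha_s$ term of the QED beta
function in QCD$\times$QED.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The two-loop renormalization group equations (RGEs) of a general gauge theory
go back to Machacek and Vaughn~\cite{MV}. If several Abelian factors are
present, their field strengths mix~\cite{Holdom}. The resulting changes to the
two-loop RGEs were derived in~\cite{LuoXiao,FMS} and automated in
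PyR@TE~2~\cite{pyrate2}. Poole and Thomsen then wrote the general RGEs in a
basis of tensor structures that includes the mixing~\cite{PT}, on which the
codes~\cite{pyrate3,RGBeta} are built. The highest orders available with
kinetic mixing are four loops for the gauge couplings and three loops for
Yukawa couplings and fermion masses~\cite{BP,DHT}.

More is known when there is only one gauge coupling. The five-loop beta
function has been computed for QED~\cite{BCKR} and for a simple
group~\cite{Herzog}, and QED with fermions of equal charge has recently
reached six loops~\cite{sixloop}. These results lose information that is needed
for several couplings. Consider a fermion loop with two internal photons and
two vacuum polarization insertions. With one coupling, the group factor is the
same whether the insertions sit on one photon or on both. With several it is
not. The three-loop diagrams with two such chains of insertions are among those
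singled out in~\cite{Dondi} as the hardest part of the $1/N_f^2$ beta function
of QED. Their leading renormalon singularity was studied in~\cite{BS}.

We show that the missing information is contained in one function of one
variable, and we compute that function. Our results are the following:
\begin{itemize}
\item The complete five-loop \MS\ beta function of the gauge coupling matrix of
a $\U^n$ theory, for any $n$ and any set of Dirac fermions
(Table~\ref{tab:result}).
\item The four-loop mass anomalous dimensions of these theories,
Eq.~\eqref{eq:mass4}. All their parameters can therefore be run at one order
beyond~\cite{BP,DHT}.
\item The extension of Rosner's three-loop coefficient~\cite{Rosner} to photons
with non-integer exponents, Eq.~\eqref{eq:rho}.
\end{itemize}

Section~\ref{sec:first} fixes the notation and lists the published results that
we use. The five-loop beta function is stated and derived in
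Section~\ref{sec:five}, which ends with an example. Section~\ref{sec:add}
treats the fermion masses and QCD$\times$QED, and Section~\ref{sec:concl}
concludes. The loop integrals are evaluated in the appendices.

\section{First steps}\label{sec:first}

\subsection{The model}

We consider $n$ Abelian vector fields $V_\mu$ and Dirac fermions $\psi_f$ with
charge vectors $Q_f\in\mathbb R^n$,
\begin{equation}
\mathcal L=-\tfrac14F_{\mu\nu}^T\,\xi\,F^{\mu\nu}
+\sum_f\bar\psi_f\big(i\slashed\partial+Q_f^T\tilde G\slashed V-m_f\big)\psi_f\,.
\end{equation}
As in~\cite{FMS,pyrate2}, the mixing is absorbed into the matrix
$G=\tilde G\xi^{-1/2}$. We set $W_f=G^TQ_f/(4\pi)$. For an $n\times n$ matrix
$X$ and a quantity $O_f$ attached to each fermion we define
\begin{gather}
w_{fg}=W_f^TW_g\,,\qquad C_f=w_{ff}\,,\qquad C_f[X]=W_f^TXW_f\,,\qquad
\av O=\sum_fO_f\,W_fW_f^T\,,\\
S=\av1\,,\qquad S_k=\av{C^k}\,,\qquad P=\av{C[S]}\,.
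\end{gather}
The RGEs take the form
\begin{equation}
\frac{dG}{d\ln\mu}=G\gamma\,,\qquad \frac{d\ln m_f}{d\ln\mu^2}=-\gamma_f\,,
\end{equation}
where $\gamma=\sum_L\gamma^{(L)}$ is a symmetric matrix and $L$ counts loops.
The first four orders are~\cite{BP,DHT} (see also Eqs.~(3.2)--(3.5)
of~\cite{CZ})
\begin{align}
\gamma^{(1)}&=\tfrac43S\,,\qquad\gamma^{(2)}=4S_1\,,\qquad
\gamma^{(3)}=-2S_2-\tfrac{44}9P\,,\label{eq:low}\\
\gamma^{(4)}&=-46S_3+\big(\tfrac{304}{27}+\tfrac{128}9\z3\big)\av{C\,C[S]}
-\big(\tfrac{184}3-64\z3\big)\av{C[S_1]}-\tfrac{1232}{243}\av{C[S^2]}\nonumber\\
&\quad+\big(\tfrac{704}9-\tfrac{512}3\z3\big)\sum_{f,g}w_{fg}^3W_fW_g^T\,.
\label{eq:four}
\end{align}

\subsection{The polarization function}

We work in $d=4-2\ep$ and absorb a factor
$(4\pi)^\ep\,\Gamma(1+\ep)\Gamma^2(1-\ep)/\Gamma(1-2\ep)$ per loop. This gives
the same RGEs, and the same renormalized functions at $\ep=0$, as the usual
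\MS\ convention. At Euclidean momentum $k^2=\mu^2$, the renormalized photon
propagator is the free one times $\Delta=(1+\Pi)^{-1}$, with
\begin{equation}\label{eq:Pi}
\Pi=\pi_1S+\pi_2S_1+\pi_3S_2+\pi_3'P+\pi_4S_3+\dots
\end{equation}
The other four-loop terms will not be needed. The first two coefficients are
known for any $\ep$~\cite{Grozin}:
\begin{align}
\frac4{3\ep}+\pi_1&=\frac{4(1-\ep)}{\ep(1-2\ep)(3-2\ep)}\,,\nonumber\\
\frac2\ep+\pi_2&=\frac{2(1-\ep)}{\ep^3(3-2\ep)}
\left[\frac{(8-8\ep+4\ep^2)\,\eta}{(2-3\ep)(1-3\ep)}
-\frac{4-2\ep+4\ep^2}{(1-2\ep)^2}\right],
\end{align}
where
$\eta=\frac{\Gamma(1+2\ep)\Gamma^2(1-2\ep)}{\Gamma^2(1+\ep)\Gamma(1-\ep)\Gamma(1-3\ep)}
=1-6\z3\ep^3-9\z4\ep^4+\dots$ Hence
\begin{equation}\label{eq:pi12}
\pi_1=\tfrac{20}9+\tfrac{112}{27}\ep+\dots\,,\qquad
\pi_2=\tfrac{55}3-16\z3+\big(\tfrac{1711}{18}-\tfrac{152}3\z3-24\z4\big)\ep+\dots
\end{equation}
At $\ep=0$, Eqs.~(3.4) and (3.5) of~\cite{BCKR} give
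\begin{gather}
\pi_3=-\tfrac{286}9-\tfrac{296}3\z3+160\z5\,,\qquad
\pi_3'=-\tfrac{7402}{81}+\tfrac{608}9\z3\,,\nonumber\\
\pi_4=-\tfrac{31}3+104\z3+1960\z5-2240\z7\,.
\end{gather}
We also use three terms of the Adler function with several fermion
representations, Eq.~(19) of~\cite{Adler}. At order $(\alpha_s/4\pi)^4$, the
coefficients of $C_F^3\sum_in_iT_i$, $C_F^2\sum_in_iT_iC_i$ and
$C_F\sum_in_iT_iC_i^2$ are
\begin{gather}
d_a=298-56\z3-6560\z5+6720\z7\,,\qquad d_b=251+576\z3-960\z5\,,\nonumber\\
d_c=\tfrac{355}3+272\z3-480\z5\,.\label{eq:adler}
\end{gather}

\section{Kinetic mixing at five loops}\label{sec:five}

Our main result is
\begin{equation}
\gamma^{(5)}=\sum_{i=1}^{12}c_i\,T_i\,,
\end{equation}
with the structures $T_i$ and the coefficients $c_i$ of Table~\ref{tab:result}.
It holds for all $n$, all charges and any amount of mixing.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.45}
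\begin{tabular}{|c|l|l|}\hline
$i$&$T_i$&$c_i$\\\hline\hline
1&$\av{C^4}$&$\frac{4157}6+128\z3$\\\hline
2&$\av{C^2\,C[S]}$&$356+\frac{1024}3\z3-\frac{2720}3\z5$\\
3&$\av{C\,C[S_1]}$&$\frac{724}9-\frac{64}3\z3$\\
4&$\av{C[S_2]}$&$\frac{1090}9+\frac{1184}3\z3-640\z5$\\\hline
5&$\av{C[S]^2}$&$-\frac{4492}{243}+\frac{832}{81}\z3+\frac{64}9\z4$\\
6&$\av{C\,C[S^2]}$&$\frac{5560}{243}-\frac{2944}{81}\z3+\frac{128}9\z4$\\
7&$\av{C[SS_1]}$&$-\frac{5780}{81}-\frac{256}3\z3+64\z4$\\
8&$\av{C[P]}$&$\frac{15346}{81}-\frac{512}3\z3+32\z4$\\\hline
9&$\av{C[S^3]}$&$\frac{856}{243}+\frac{128}{27}\z3$\\\hline
10&$\sum_{f,g}w_{fg}^4\,W_fW_f^T$&$-\frac{832}3-\frac{1024}3\z3+\frac{2560}3\z5$\\
11&$\sum_{f,g}w_{fg}^3(C_f+C_g)\,W_fW_g^T$&$-\frac{1664}3-\frac{2048}3\z3+\frac{5120}3\z5$\\
12&$\sum_{f,g}w_{fg}^2(W_f^TSW_g)\,W_fW_g^T$&$-\frac{3520}9+\frac{2624}3\z3-256\z4-\frac{1280}3\z5$\\\hline
\end{tabular}
\caption{The five-loop beta function. With a single gauge coupling one has
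$T_5=T_6$ and $T_7=T_8$, whatever the matter content.}
\label{tab:result}
\end{table}

\subsection{Tensor structures}\label{sec:structures}

The charge factor of a diagram depends only on the graph whose vertices are the
fermion loops and whose edges are the internal photons. Each edge gives a factor
$w_{fg}$. An $L$-loop diagram has $L-1$ edges. The graph is connected and has no
bridge, since the diagram is one-particle irreducible. By Furry's theorem every
vertex has even valence when the external legs are counted.

At five loops the internal valences add up to eight. Suppose that both external
legs meet the same vertex, and list that vertex first. The valences $(8)$,
$(6,2)$, $(2,6)$ and $(2,2,2,2)$ give $T_1$, $T_2$, $T_4$ and $T_9$. The case
$(4,4)$ gives $T_3$ or $T_{10}$, the case $(4,2,2)$ gives $T_5$ or $T_6$, and
$(2,4,2)$ gives $T_7$ or $T_8$. If the legs meet different vertices, these have
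odd internal valence at least three. Then $(3,5)$ gives $T_{11}$ and $(3,3,2)$
gives $T_{12}$. The list is therefore complete.

The same diagrams produce the terms of the QCD vector correlator that contain no
adjoint invariant. Its five-loop anomalous dimension is given in Section~3.2
of~\cite{BCKR}. We multiply it by $4^4$ to pass from $\alpha_s/\pi$ to
$\alpha_s/4\pi$, and use the Abelian value $d^{abc}d^{abc}=16$. The non-singlet
terms $C_F^4$, $C_FT^3n_f^3$ and $n_fd_F^{abcd}d_F^{abcd}$ then give $c_1$,
$c_9$ and $c_{10}$. The singlet terms $C_F$ and $Tn_f$ give $2c_{11}$ and
$c_{12}$. The terms $C_F^3Tn_f$ and $C_F^2T^2n_f^2$ give only the sums
\begin{align}
c_2+c_3+c_4&=\tfrac{5018}9+\tfrac{2144}3\z3-\tfrac{4640}3\z5\,,\label{eq:sum1}\\
c_5+c_6+c_7+c_8&=\tfrac{9922}{81}-\tfrac{7616}{27}\z3+\tfrac{352}3\z4\,.
\label{eq:sum2}
\end{align}

Let $\cD$ be the derivation that inserts $\gamma$ into each internal photon line
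in turn, $w_{fg}\to W_f^T\gamma W_g$. The Adler function obeys
$\frac43D=\gamma-\cD\Pi$ at $\ep=0$, Eq.~(2.10) of~\cite{BCKR}. With
Eqs.~\eqref{eq:low} and \eqref{eq:adler} this gives
\begin{equation}\label{eq:c234}
c_2=\tfrac43d_a+4\pi_4\,,\qquad c_3=\tfrac43d_b+8\pi_3\,,\qquad
c_4=\tfrac43d_c-2\pi_2\,,
\end{equation}
and these values satisfy Eq.~\eqref{eq:sum1}. So far we have only rearranged
published results. It remains to determine $c_5,\dots,c_8$.

\subsection{Dressed photon lines}\label{sec:master}

We adapt the treatment of bubble chains in~\cite{PP,Broadhurst} to arbitrary
insertions and matrix couplings. In this subsection the two external vectors
$W$ of each structure are replaced by the constant charges $Q$.

Let $\mathsf a=GG^T/(4\pi)^2$. The bare couplings are
$\mathsf a_0^{-1}=\mu^{-2\ep}(\mathsf a^{-1}-Z)$, where $Z$ contains only poles.
The bare polarization at $k^2=\mu^2$, multiplied by $\mu^{2\ep}$, is
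$\Pi_B=Z+\Pi$. Let $\mathsf L$ multiply each structure by its loop order. Since
there are $L-1$ internal photons, $d/d\ln\mu^2=\cD-\ep(\mathsf L-1)$. The
$\mu$-independence of $\mathsf a_0$ then reads
\begin{equation}
\gamma=\nabla Z\,,\qquad\nabla=\ep\mathsf L-\cD=\ep-\frac d{d\ln\mu^2}\,.
\end{equation}
The second form shows that $\nabla$ multiplies each $L$-loop term of the bare
expansion of $\Pi_B$ by $L\ep$.

We now take a class of diagrams obtained from a fixed skeleton by dressing its
photons in all possible ways. The operator $\nabla$ does not mix such classes.
Call a series in the renormalized couplings regular if its coefficients have no
pole at $\ep=0$. If $h=\nabla\Pi_B=\sum_{m\ge0}\ep^mh_m$ is regular, the class
contributes
\begin{equation}\label{eq:master}
\gamma\big|_{\rm class}=\sum_{m\geq0}\cE^mh_m\,,\qquad\cE=\cD\,\mathsf L^{-1}\,.
\end{equation}
To see this, apply the linear map $\sum\ep^mf_m\mapsto\sum\cE^mf_m$ to
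$h=\gamma+\nabla\Pi$. It leaves $\gamma$ unchanged. It sends $\nabla\Pi$ to zero
because $\cE^{m+1}\mathsf L=\cE^m\cD$. The sum is finite at each order, since
$\cE$ adds at least one loop.

\subsection{One dressed photon}\label{sec:one}

Bare insertions with a total of $j$ loops change a photon propagator into
$1/(k^2)^{1+v}$ with $v=j\ep$. Longitudinal parts decouple from closed fermion
loops. In the sum of the two-loop diagrams with such a photon, the subdivergences
cancel by the Ward identity. The sum therefore equals $r(\ep)/(2\ep+v)$ plus a
function analytic at $\ep=v=0$.

The full line $\Delta$ is regular, and $v$ acts on it as the operator
$-\ep-d/d\ln\mu^2$. This operator preserves regularity, and each of its terms
raises the order in $\ep$ or in the couplings. The analytic remainder thus
gives a regular term in $\Pi_B$, which drops out of Eq.~\eqref{eq:master} just
as $\Pi$ does. On the pole term, $\nabla$ cancels the denominator
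$2\ep+v=L\ep$. With the shorthand $[X]=\av{C[X]}$ we may therefore use
\begin{equation}\label{eq:h1}
\begin{split}
h=r\,[\Delta]=r\big(&[1]-\pi_1[S]+\pi_1^2[S^2]-\pi_2[S_1]\\
&-\pi_1^3[S^3]+2\pi_1\pi_2[SS_1]-\pi_3[S_2]-\pi_3'[P]+\dots\big)\,.
\end{split}
\end{equation}
Up to five loops, Eq.~\eqref{eq:low} gives
\begin{align}
\cE[1]&=\tfrac23[S]+2[S_1]-[S_2]-\tfrac{22}9[P]\,,&
\cE[S]&=\tfrac89[S^2]+\tfrac83[SS_1]\,,\nonumber\\
\cE[S_1]&=\tfrac23[SS_1]+\tfrac13[P]\,,&\cE[S^2]&=[S^3]\,,
\end{align}
and so $\cE^2[1]=\frac{16}{27}[S^2]+\frac{28}9[SS_1]+\frac23[P]$.

We write $(x)_m$ for the coefficient of $\ep^m$ in $x$, and $r_m=(r)_m$. The
first terms of $r$ follow from the coefficients of $[1]$, $[S]$ and $[S^2]$ in
Eqs.~\eqref{eq:low} and \eqref{eq:four}:
\begin{equation}
r_0=4\,,\qquad-(r\pi_1)_0+\tfrac23r_1=-\tfrac{44}9\,,\qquad
(r\pi_1^2)_0-\tfrac89(r\pi_1)_1+\tfrac{16}{27}r_2=-\tfrac{1232}{243}\,.
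\end{equation}
Hence $r=4+6\ep+3\ep^2+\dots$, and Eq.~\eqref{eq:pi12} gives
$(r\pi_1)_1=\frac{808}{27}$ and
$(r\pi_2)_1=\frac{4412}9-\frac{896}3\z3-96\z4$. We obtain
\begin{align}
c_7&=2(r\pi_1\pi_2)_0-\tfrac83(r\pi_1)_1-\tfrac23(r\pi_2)_1+\tfrac{28}9r_2
=-\tfrac{5780}{81}-\tfrac{256}3\z3+64\z4\,,\\
c_8&=-(r\pi_3')_0-\tfrac{22}9r_1-\tfrac13(r\pi_2)_1+\tfrac23r_2
=\tfrac{15346}{81}-\tfrac{512}3\z3+32\z4\,.
\end{align}
For a single $\U$ these two terms merge into the nested diagrams studied
in~\cite{Dondi}. Two other coefficients provide checks. That of $[S_1]$ is
$-(r\pi_2)_0+2r_1=-\frac{184}3+64\z3$, as in Eq.~\eqref{eq:four}. That of
$[S_2]$ is $-(r\pi_3)_0-r_1$, which equals the value of $c_4$ in
Eq.~\eqref{eq:c234}.

\subsection{Two dressed photons}\label{sec:two}

Equation~\eqref{eq:sum2} now becomes
\begin{equation}\label{eq:sum56}
c_5+c_6=\tfrac{356}{81}-\tfrac{704}{27}\z3+\tfrac{64}3\z4\,.
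\end{equation}
For a second relation, consider the three-loop diagrams with one fermion loop
and photon exponents $1+v_1$ and $1+v_2$, symmetrized in the two photons. The
Ward identities hold for any exponents. The self-energy and vertex
subdivergences therefore cancel, and the four-photon subgraphs add up to a
finite amplitude. There are no infrared poles near $\ep=v_i=0$ at non-zero
Euclidean momentum. Only the overall pole remains, and the sum equals
\begin{equation}\label{eq:pole}
\frac{\rho(\ep,\delta)}{3\ep+v_1+v_2}+\text{analytic}\,,\qquad
\delta=\frac{v_1-v_2}2\,,
\end{equation}
with $\rho$ analytic and even in $\delta$. As before we may take
$h=\rho(\ep,\delta)\av{C[\Delta]\,C[\Delta]}$, where $v_i$ acts on the $i$th
line. At $\ep=0$ the operator $\delta$ is $\frac12(\cD_2-\cD_1)$, with $\cD_i$
the part of $\cD$ acting on that line.

The combination $2c_5-c_6$ needs $\rho$ only in four dimensions. Indeed, every
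term of Eq.~\eqref{eq:master} with $m\ge1$ lies in the image of $\cD$. In that
image, $T_5$ and $T_6$ occur only through
\begin{equation}
\cD\av{C\,C[S]}=\tfrac43(T_5+2T_6)+\dots\,,
\end{equation}
which does not contribute to $2c_5-c_6$. We are left with $h_0$. Write
$\rho(0,\delta)=\rho_0+\rho_2\delta^2+\dots$ The constant gives
$\rho_0\pi_1^2(T_5+2T_6)$ and drops out as well. The term $\delta^4$ starts at
seven loops. Finally, $\cD^2C=\frac{32}9C[S^2]+\dots$ implies
\begin{equation}
\tfrac14(\cD_1-\cD_2)^2\av{C\,C}=\tfrac89(2T_6-T_5)+\dots\,,
\end{equation}
and therefore
\begin{equation}\label{eq:key}
2c_5-c_6=-\tfrac{32}9\,\rho_2\,.
\end{equation}

In \ref{app:rho} we derive
\begin{equation}\label{eq:rho}
\rho(0,\delta)=\frac{64}{3(1-\delta^2)^2}-\frac{80}{3(1-\delta^2)}
+\frac{40}{3(4-\delta^2)}
-\frac{64}3\,\delta^2\sum_{j\ge1}\frac{(-1)^{j+1}\,j}{(j^2-\delta^2)^2}\,.
\end{equation}
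Its expansion is
\begin{equation}
\rho(0,\delta)=-2+\big(\tfrac{101}6-16\z3\big)\delta^2+O(\delta^4)\,.
\end{equation}
The constant is Rosner's coefficient~\cite{Rosner}. It is not used in the
derivation and so checks it. Equation~\eqref{eq:key} gives
$2c_5-c_6=-\frac{1616}{27}+\frac{512}9\z3$. Together with Eq.~\eqref{eq:sum56}
this fixes $c_5$ and $c_6$ and completes Table~\ref{tab:result}.

There is a further check. Through Eq.~\eqref{eq:master}, the value of $c_6$ and
Eq.~\eqref{eq:four} predict the $d$-dimensional residue at $v_2=0$:
\begin{equation}
\rho\big(\ep,-\tfrac32\ep\big)=-2+\big(\tfrac83+16\z3\big)\ep
+\big(\tfrac{1199}{18}+\tfrac{56}3\z3+24\z4\big)\ep^2+\dots
\end{equation}
This residue involves only two-loop propagator integrals with integer exponents.
We confirmed it by a separate hand calculation in momentum space, which we omit
because the derivation does not rely on it.

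\subsection{A toy model: one messenger}

Take $n=2$, with $N$ fermions of charge $(1,0)$ and one messenger of charge
$(1,1)$. Consider a scale at which $G=\mathrm{diag}(g_1,g_2)$, and set
$a_i=g_i^2/(4\pi)^2$ and $s=a_1+a_2$. The entry $\gamma_{12}$ is the rate at
which mixing is generated. For the messenger, $C=s$, $C[S]=s^2+Na_1^2$ and
$C[S^2]=s^3+2Nsa_1^2+N^2a_1^3$. Thus
\begin{equation}
(T_6-T_5)_{12}=\sqrt{a_1a_2}\;N^2a_1^3a_2\,,
\end{equation}
so even this small model depends on Eq.~\eqref{eq:rho}. The coefficient of this
monomial in $\gamma^{(5)}_{12}$ is
\begin{equation}
c_6+2c_9=\tfrac{808}{27}-\tfrac{2176}{81}\z3+\tfrac{128}9\z4\,.
\end{equation}

\section{Additional results}\label{sec:add}

\subsection{Fermion masses at four loops}

We drop the label $f$ on the right-hand sides. The known orders
are~\cite{BP,CZ}
\begin{gather}
\gamma_f^{(1)}=3C\,,\qquad\gamma_f^{(2)}=\tfrac32C^2-\tfrac{10}3C[S]\,,\nonumber\\
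\gamma_f^{(3)}=\tfrac{129}2C^3-C\,C[S]-(45-48\z3)\,C[S_1]-\tfrac{140}{27}C[S^2]\,.
\label{eq:masslow}
\end{gather}
At four loops we find
\begin{align}
\gamma_f^{(4)}={}&-\big(\tfrac{1261}8+336\z3\big)C^4
-\big(\tfrac{437}3-208\z3\big)C^2C[S]-(38-48\z3)\,C\,C[S_1]\nonumber\\
&+\big(\tfrac{271}3+296\z3-480\z5\big)C[S_2]
-\big(\tfrac{664}{81}-\tfrac{128}9\z3\big)C[S^3]
+(64-480\z3)\sum_gw_{fg}^4\nonumber\\
&-\big(\tfrac{916}9+\tfrac{128}3\z3-64\z4\big)C[SS_1]
+\big(\tfrac{3208}{27}-\tfrac{352}3\z3+32\z4\big)C[P]\nonumber\\
&+\tfrac{32}{27}\,C[S]^2-\tfrac{188}{27}\,C\,C[S^2]\,.\label{eq:mass4}
\end{align}
The structures are those of $T_1,\dots,T_{10}$, with the open fermion line as
the marked vertex. The first two lines are read off from Eq.~(3.25)
of~\cite{CZ}. For each of the last two lines, that reference gives only the sum
of the coefficients, namely $\frac{460}{27}-160\z3+96\z4$ and $-\frac{52}9$.

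To separate them, write the bare inverse propagator to first order in the bare
mass $m_0$ as $i\slashed p\,(1+\Sigma_V)+m_0(1+\Sigma_S)$, and replace $\Pi_B$
by $\ln(1+\Sigma_S)-\ln(1+\Sigma_V)$. With $m_0=m\,e^{-Z}$ we have
$\gamma_f=\nabla Z$. There are now $L$ photons at $L$ loops, so
$\nabla=-d/d\ln\mu^2=\ep\mathsf L-\cD$ and Eq.~\eqref{eq:master} is unchanged.
Longitudinal photons do not affect the mass renormalization. The subdivergences
of the two-photon skeletons only rescale the field and the mass, so they cancel
in the logarithm. The arguments of Sections~\ref{sec:one} and~\ref{sec:two}
therefore apply, with overall poles $1/(\ep+v)$ and $1/(2\ep+v_1+v_2)$.

For one photon we use Eq.~\eqref{eq:h1} with $[X]=C[X]$. The loop orders are
lower by one, so
\begin{gather}
\cE[1]=\tfrac43[S]+4[S_1]-2[S_2]-\tfrac{44}9[P]\,,\nonumber\\
\cE[S]=\tfrac43[S^2]+4[SS_1]\,,\qquad\cE[S_1]=\tfrac89[SS_1]+\tfrac49[P]\,.
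\end{gather}
Matching to Eq.~\eqref{eq:masslow} gives $r=3+\frac52\ep+\frac94\ep^2+\dots$,
hence $(r\pi_1)_1=18$ and $(r\pi_2)_1=331-192\z3-72\z4$. The coefficients of
$[SS_1]$ and $[P]$ are
\begin{gather}
2(r\pi_1\pi_2)_0-4(r\pi_1)_1-\tfrac89(r\pi_2)_1+\tfrac{80}9r_2\,,\nonumber\\
-(r\pi_3')_0-\tfrac{44}9r_1-\tfrac49(r\pi_2)_1+\tfrac{16}9r_2\,.
\end{gather}
They form the third line of Eq.~\eqref{eq:mass4}, and their sum agrees
with~\cite{CZ}. For two photons, \ref{app:mass} gives the residue
\begin{equation}\label{eq:rhom}
\rho_m(0,\delta)=\frac{22}{4-\delta^2}-\frac4{1-\delta^2}
=\frac32-\frac{21}8\delta^2+\dots\,,
\end{equation}
whose constant term reproduces the coefficient of $C^2$ in $\gamma_f^{(2)}$. By
Eq.~\eqref{eq:key}, twice the coefficient of $C[S]^2$ minus that of $C\,C[S^2]$
is $\frac{28}3$. With the sum $-\frac{52}9$, this gives the last line.

\subsection{QCD\texorpdfstring{}{}$\times$QED}

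A single gluon cannot join two fermion loops, because the generators are
traceless. It therefore enters only through the shift $C_f\to C_f+C_Fa_s$ for
quarks, with $a_s=\alpha_s/4\pi$. This gives the terms of first order in $a_s$
in all the RGEs above. For instance, let $a=\alpha/4\pi$, let $R_k=\sum_fQ_f^k$
run over all fermions and colours, and let $\hat R_k$ be the same sum over the
quarks. The coefficient of $C_F\,a^5a_s$ in $da/d\ln\mu^2$ is
\begin{equation}
4c_1\hat R_8+2c_2R_2\hat R_6+c_3R_6\hat R_2+(c_3+2c_4+2c_{11})R_4\hat R_4
+c_6R_2^2\hat R_4+c_7R_2R_4\hat R_2\,.
\end{equation}

\section{Conclusion}\label{sec:concl}

We have derived the five-loop gauge and four-loop mass RGEs of $\U^n$ theories
with arbitrary Dirac fermions, with the full dependence on kinetic mixing. The
coefficients that single-coupling results cannot separate follow from
Eq.~\eqref{eq:master} and from the two functions in Eqs.~\eqref{eq:rho} and
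\eqref{eq:rhom}. The final formulas contain only charge sums and matrix
products, so they can be added directly to existing RGE codes.

We have not treated scalars, Yukawa couplings or chiral charges, and
non-Abelian factors are included only to first order in their coupling. For
those terms, the general results remain the ones of~\cite{BP,DHT}.

\appendix
\section{The three-loop residue}\label{app:rho}

\subsection{Constant background field}

The overall divergence in Eq.~\eqref{eq:pole} is a local multiple of
$F_{\mu\nu}^2$, so it can be computed in a constant background. This method is
known for the ordinary quenched beta function; see~\cite{BDK} and references
therein. We use Euclidean space, unit charges, $D=\partial-iA$ and
$A_\mu=-\frac12F_{\mu\nu}x_\nu$, and we average over the orientations of $F$. In
four dimensions the average is
\begin{equation}
F_{\mu\nu}F_{\rho\sigma}\to\tfrac13f^2
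(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho})\,,
\qquad f^2=\tfrac14F_{\mu\nu}F_{\mu\nu}\,.
\end{equation}
Let $q_\mu=F_{\mu\nu}p_\nu$, $\sigma=\gamma_{\mu\nu}F_{\mu\nu}$ and
$\Omega(p)=p_\lambda\gamma_{\lambda\mu\nu}F_{\mu\nu}$, with antisymmetrized
products of Dirac matrices. They satisfy
$\slashed p\,\Omega=p^2\sigma+2\slashed p\slashed q$. Once the phase
$\exp(-\frac i2x\cdot Fx')$ is factored out of a kernel, $\slashed D$ acts on
its Fourier transform as
$i\slashed p-\frac12\gamma_\mu F_{\mu\nu}\partial/\partial p_\nu$. Its inverse
is
\begin{equation}
\cS(p)=-\frac{i\slashed p}{p^2}-\frac{\Omega(p)}{2p^4}\,,\qquad
\cS(x)=\frac1{2\pi^2}\left[\frac{\slashed x}{x^4}
-\frac i8\frac{\Omega(x)}{x^2}\right],
\end{equation}
where the second form is for $d=4$. The term of order $F^2$ averages to zero in
any dimension, because $\slashed q\,\Omega$ and
$\gamma_\mu F_{\mu\nu}\partial_\nu\Omega$ do. The remaining terms are locally
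integrable. For generic $\delta$ the subgraphs thus have no poles at $\ep=0$,
and we may set $d=4$ and $v_1=-v_2=\delta$. Integrals over the ratio of two
scales are defined by analytic continuation at each end, so pure powers give
zero.

The three-loop effective action per unit volume is
\begin{equation}\label{eq:action}
\tfrac12\mathrm{Tr}(\cS\Sigma_\delta\cS\Sigma_{-\delta})+\tfrac14X
=\frac{f^2\rho(0,\delta)}{(4\pi)^6}\int d\ln\kappa^2\,.
\end{equation}
Here $\Sigma_v$ is the one-loop self-energy with photon
$\delta_{\mu\nu}/(k^2)^{1+v}$, $X$ is the loop with two crossed photons, and
$\kappa$ is the overall scale. We call the two contributions $\rho_\Sigma$ and
$\rho_X$.

\subsection{Uncrossed photons}

In position space the photon propagator is
$\Gamma(1-v)\,(x^2)^{v-1}/[4^{1+v}\pi^2\Gamma(1+v)]$. Multiplying by
$\gamma_\mu\cS(x)\gamma_\mu$ and transforming back gives
\begin{equation}\label{eq:nv}
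\Sigma_v=\frac{n_v}{(4\pi)^2(p^2)^v}
\left[i\slashed p-v\Big(1-\frac v2\Big)\frac{\Omega}{p^2}\right],\qquad
n_v=\frac2{v(1-v)(2-v)}\,.
\end{equation}
Write $\cS\Sigma_v=n_v\,\mathcal U_v/(4\pi)^2$. Solving
$\slashed D\,(\cS\Sigma_v)=\Sigma_v$ order by order in $F$ yields
\begin{equation}
\mathcal U_v=\frac1{(p^2)^v}\left\{1+\frac{iv}{p^4}
\Big[\slashed p\slashed q+\Big(1-\frac v2\Big)\slashed p\,\Omega\Big]
-2v(1-v)\frac{f^2}{p^4}\right\}.
\end{equation}
The last term follows from the averages
\begin{equation}
\gamma_\mu F_{\mu\nu}\partial_\nu\frac{\sigma}{(p^2)^{1+v}}
\to-\frac{4(1+v)f^2\slashed p}{(p^2)^{2+v}}\,,\qquad
\gamma_\mu F_{\mu\nu}\partial_\nu\frac{\slashed p\slashed q}{(p^2)^{2+v}}
\to\frac{2vf^2\slashed p}{(p^2)^{2+v}}\,.
\end{equation}
The phases cancel in the trace of two kernels. We have
$\frac14\mathrm{tr}(\slashed p\slashed q)^2\to-f^2p^4$ and
$\frac14\mathrm{tr}(\slashed p\,\Omega)^2\to-4f^2p^4$, while the mixed trace
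vanishes. At order $f^2$ this gives
$\frac14\mathrm{tr}\,\mathcal U_\delta\,\mathcal U_{-\delta}
=[4\delta^2-\delta^2(5-\delta^2)]f^2/p^4$, and so
\begin{equation}\label{eq:rhoS}
\rho_\Sigma=2n_\delta n_{-\delta}\,\delta^2(\delta^2-1)=\frac8{4-\delta^2}\,.
\end{equation}

\subsection{Crossed photons: the integrand}

Place the vertices at $x_1,\dots,x_4$. The fermion lines are $a=x_1-x_2$,
$b=x_2-x_3$, $c=x_3-x_4$ and $e=x_4-x_1$. The photon lines are $y=a+b$ and
$z=b+c$, at an angle $\theta$. From here on $A,B,C,E,Y,Z$ denote the squares of
these six vectors. We will use
\begin{gather}
2\,b\cdot e=A+C-Y-Z\,,\quad 2\,c\cdot e=Y-C-E\,,\quad
2\,y\cdot z=B+E-A-C\,,\nonumber\\
2\,c\cdot y=E-C-Y\,,\quad 2\,e\cdot y=C-E-Y\,,\quad 2\,c\cdot z=Z+C-B\,.
\label{eq:dots}
\end{gather}

On each chirality $\cS(x)=\gamma\cdot V_x/(2\pi^2)$, with
$V_x=x/x^4\pm\frac i4\tilde Fx/x^2$ and $\tilde F$ the dual field. The Dirac
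trace is $-32(V_a\cdot V_c)(V_b\cdot V_e)$, and the total phase is
$\exp(-\frac i2y\cdot Fz)$. Terms in $F\tilde F$ average to a Levi-Civita tensor
and vanish, since only three vectors are independent. With
$H=Y^{\delta-1}Z^{-\delta-1}$, define
\begin{equation}
\I{N}=Y^2\int\frac{d^4x_2\,d^4x_4}{\pi^4}\,\frac{H\,N}{ABCE}\,.
\end{equation}
By Eq.~\eqref{eq:action}, $f^2\rho_X$ is the second-order part of
$-128\,\I{ABCE\,(V_a\cdot V_c)(V_b\cdot V_e)\,e^{-iy\cdot Fz/2}}$. The two
powers of the field come from the phase, from opposite lines, or from adjacent
lines. These cases have weights $-\frac1{24}$, $-\frac1{16}$ and $-\frac1{48}$,
so that
\begin{equation}\label{eq:rhoX}
\rho_X=\tfrac{16}3I_1+8I_2+\tfrac83I_3\,,
\end{equation}
where
\begin{align}
I_1&=\I{YZ\sin^2\theta\;(a\cdot c)(b\cdot e)/(ABCE)}\,,\nonumber\\
I_2&=\I{(a\cdot c)(b\cdot e)\big(\tfrac1{AC}+\tfrac1{BE}\big)}\,,\\
I_3&=\I{\big((a\cdot b)(c\cdot e)-(a\cdot e)(b\cdot c)\big)
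\big(\tfrac1A-\tfrac1C\big)\big(\tfrac1B-\tfrac1E\big)}\,.\nonumber
\end{align}
The bracket is invariant under $x_1\leftrightarrow x_3$ and under
$x_2\leftrightarrow x_4$. A cyclic shift of the vertices exchanges $Y$ and $Z$,
and amounts to $\delta\to-\delta$.

\subsection{Basic integrals}

Let $\omega_1=1-\delta^2$ and $\omega_2=4-\delta^2$. The only integral that is
not a product of one-loop integrals is Kazakov's~\cite{Kazakov},
\begin{equation}
K\equiv K(\delta)=\I1=8\sum_{j\geq1}\frac{(-1)^{j+1}j}{(j^2-\delta^2)^2}\,.
\end{equation}
A factor $Y/Z$ shifts $\delta$ by one. Partial fractions in the sum give
\begin{equation}\label{eq:shift}
(1\pm\delta)\,K(\delta\pm1)=\mp\delta K+\frac2{\delta^2}-\frac2{(1\pm\delta)^2}\,.
\end{equation}
When a fermion line is cancelled, we apply twice the formula
\begin{equation}\label{eq:oneloop}
\int\frac{d^4k}{\pi^2}\frac{\{1,\;k_\mu\}}{(k^2)^{1+s}(k-p)^2}
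=\frac{(p^2)^{-s}}{s(1-s)}\Big\{1,\;\frac{1-s}{2-s}\,p_\mu\Big\}\,.
\end{equation}
This gives
\begin{gather}
\I{E/Y}=\frac1{\delta^2(1-\delta)^2}\,,\qquad
\I{E/Z}=\frac1{\delta^2(1+\delta)^2}\,,\nonumber\\
\I{E\,c\cdot y/Y^2}=-\frac{1-\delta}{(2-\delta)^2}\I{E/Y}\,,\qquad
\I{E\,y\cdot z/(YZ)}=\frac1{\omega_1^2}\,.\label{eq:chains}
\end{gather}

We need the harmonics $U_0=1$ and $U_2=4\cos^2\theta-1$. Set
$K_l(\delta)=\I{U_l}$. Equations~\eqref{eq:dots} and \eqref{eq:chains} give
$K_0=K$ and $K_2=8/\omega_1^2-K$. With $\lambda_0(s)=s(s+1)$ and
$\lambda_2(s)=(s-1)(s+2)$ one has $\lambda_l(s-1)=\lambda_l(-s)$ and
\begin{equation}\label{eq:harm}
\Box_y\,Y^sU_l=4\lambda_l(s)\,Y^{s-1}U_l\,,\qquad
\int\frac{d^4z}{\pi^2}\frac{Y^{s+1}\,U_l}{Z^{s+2}(y\pm z)^2}
=-\frac{l+1}{\lambda_l(s)}\,.
\end{equation}

Finally, we integrate by parts~\cite{CT} in two ways. Let
$\partial_a,\dots,\partial_e$ act on the four factors of $1/(ABCE)$, and let
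$\cK=\Box_y+\Box_z$ act on a function of $y$ and $z$ multiplying them. Momentum
conservation at the vertices gives, under the integral,
\begin{equation}\label{eq:ibp1}
2\,\partial_a\cdot\partial_c=\Box_b+\Box_e-\cK\,,\qquad
2\,\partial_b\cdot\partial_e=\Box_a+\Box_c-\cK\,.
\end{equation}
Each Laplacian contracts a line, $\Box_aA^{-1}=-4\pi^2\delta^4(a)$. The other
three lines then become $1/[YZ(y\pm z)^2]$, and Eq.~\eqref{eq:harm} applies.
Contracting two adjacent lines gives zero. Next, multiplication of $1/(ABCE)$ by
$a\cdot c/A$ equals the action of $1-\frac12c\cdot(\partial_a-\partial_c)$, and
similarly for the other pairs. Moving the derivatives onto $H$ gives
\begin{equation}\label{eq:ibp2}
\frac{a\cdot c}A\to-1+\tfrac12c\cdot(\partial_y-\partial_z)\,,\quad
\frac{a\cdot e}A\to-1+\tfrac12e\cdot\partial_y\,,\quad
\frac{b\cdot c}B\to-1+\tfrac12c\cdot\partial_y\,.
\end{equation}
The last two rules involve disjoint pairs of lines and can be combined. Total
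derivatives in $y$ do not contribute to the overall logarithm.

\subsection{Crossed photons: evaluation}

\subsubsection*{The integral $I_1$}
The factor $(a\cdot c)(b\cdot e)/(ABCE)$ acts as
$\frac1{16}(\partial_a\cdot\partial_c)(\partial_b\cdot\partial_e)$, and
$\sin^2\theta=\frac14(3U_0-U_2)$. Equations~\eqref{eq:harm} and \eqref{eq:ibp1}
give $I_1=\frac14(3J_0-J_2)$, with
\begin{equation}
J_l=\frac{\Lambda_l}4\big[K_l(\delta-1)+2K_l(\delta)+K_l(\delta+1)\big]
-(l+1)\Big(2+\frac{4\delta^2}{\Lambda_l}\Big)\,.
\end{equation}
Here $\Lambda_l=\lambda_l(\delta)\lambda_l(-\delta)$, so
$\Lambda_0=-\delta^2\omega_1$ and $\Lambda_2=\omega_1\omega_2$. The first term
comes from $\cK^2$ and the second from the contracted lines. By
Eq.~\eqref{eq:shift}, the square bracket for $l=0$ is
\begin{equation}
\mathcal Q=\frac{2K}{\omega_1}+\frac4{\delta^2\omega_1}
-\frac{4(1+3\delta^2)}{\omega_1^3}\,,
\end{equation}
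and for $l=2$ it is
$16(4+\delta^2)/(\delta^2\omega_2^2)+16/\omega_1^2-\mathcal Q$. Therefore
\begin{gather}
J_0=-\frac{\delta^2K}2+\frac4{\omega_1^2}-\frac3{\omega_1}\,,\qquad
J_2=-\frac{\omega_2K}2+\frac{12}{\omega_1^2}+\frac3{\omega_1}
-\frac8{\omega_2}\,,\nonumber\\
I_1=\frac{\omega_1K}2-\frac3{\omega_1}+\frac2{\omega_2}\,.
\end{gather}

\subsubsection*{The integral $I_2$}
The symmetries and Eq.~\eqref{eq:dots} give
$I_2=2\I{a\cdot c/A}-\I{(Y+Z)\,a\cdot c/(AC)}$, as well as
$\I{c\cdot z/Z}=-\I{c\cdot y/Y}=K/2$. By Eq.~\eqref{eq:ibp2},
\begin{equation}
\I{a\cdot c/A}=\big(-1+\tfrac{1-\delta}2+\tfrac{1+\delta}2\big)K=0\,.
\end{equation}
For the other term we use Eqs.~\eqref{eq:harm} and \eqref{eq:ibp1}, followed by
Eq.~\eqref{eq:shift}:
\begin{equation}
I_2=\Big\{\frac{\delta(1+\delta)}2\big[K+K(\delta+1)\big]
-\frac1{\delta(1+\delta)}\Big\}+\{\delta\to-\delta\}
=\frac4{\omega_1^2}-\frac2{\omega_1}\,.
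\end{equation}

\subsubsection*{The integral $I_3$}
The symmetries give $I_3=2(M_1-M_2)+(\delta\to-\delta)$, where
\begin{equation}
M_1=\I{(a\cdot b)(c\cdot e)/(AB)}\,,\qquad M_2=\I{(a\cdot e)(b\cdot c)/(AB)}\,.
\end{equation}
In $M_1$, the factor $a\cdot b/(AB)$ acts as
$\frac18(\Box_a+\Box_b-\Box_{x_2})$. Moving $\Box_{x_2}$ onto $H$, we get
\begin{equation}
M_1=-\frac{\delta(1+\delta)}2\Big(\frac{K(\delta+1)}2-\I{E/Z}\Big)
+\frac1{2\lambda_0(\delta)}-\frac1{2\lambda_0(-\delta)}\,,
\end{equation}
and hence $M_1(\delta)+M_1(-\delta)=\frac12\delta^2K-2/\omega_1^2+1/\omega_1$.
For $M_2$, Eq.~\eqref{eq:ibp2} gives
\begin{equation}
M_2=\delta K+\tfrac{\delta-1}2\I{c\cdot e/Y}
+(\delta-1)(\delta-2)\I{(c\cdot y)(e\cdot y)/Y^2}\,.
\end{equation}
By Eq.~\eqref{eq:dots}, the two brackets equal $\frac12K-\I{E/Y}$ and
$\frac14K-\frac12\I{E(Y+2c\cdot y)/Y^2}$. Equation~\eqref{eq:chains} then yields
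\begin{equation}
M_2=\frac{(1+\delta)^2}4K+\frac1{2\delta(2-\delta)}\,,\qquad
I_3=-K-\frac4{\omega_1^2}+\frac2{\omega_1}-\frac2{\omega_2}\,.
\end{equation}

Inserting the three integrals into Eq.~\eqref{eq:rhoX}, we obtain
\begin{equation}
\rho_X=-\frac83\delta^2K+\frac{64}{3\omega_1^2}-\frac{80}{3\omega_1}
+\frac{16}{3\omega_2}\,.
\end{equation}
Adding Eq.~\eqref{eq:rhoS} gives Eq.~\eqref{eq:rho}.

\section{The two-loop mass residue}\label{app:mass}

For generic $\delta$, products of one-loop terms have no pole at
$2\ep+v_1+v_2=0$. We therefore need only the overall logarithm of
$\Sigma_S-\Sigma_V$ in the two irreducible diagrams, at $d=4$. We omit a factor
$(4\pi)^{-2}$ per loop.

In the nested diagram the inner self-energy is
$(k^2)^{-v}(i\slashed k\,n_v+m\,n_v')$, with $n_v$ from Eq.~\eqref{eq:nv} and
$n_v'=4/[v(1-v)]$. It changes the fermion propagator by
$(k^2)^{-1-v}[i\slashed k\,n_v+m(n_v'-2n_v)]$. We close the outer photon, of
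exponent $1-v$, and expand it to first order in the external momentum $p$. The
coefficient of the logarithm is $4m(n_v'-2n_v)-i\slashed p\,(1-v)n_v$. It
contributes $18/[v(2-v)]$ to $\Sigma_S-\Sigma_V$, and the average over
$v=\pm\delta$ is $18/\omega_2$.

In the crossed diagram, let $a,b,c$ be the successive fermion momenta and
$A,B,C$ their squares. We route $p$ along the fermion line. At $p=0$ we have
$b=a+c$, and the photons give $A^{-1-\delta}C^{-1+\delta}$. Terms without the
denominator $B$ are scaleless, and $\simeq$ denotes equality up to such terms.
The remaining factors in the integrands of $\Sigma_S$ and $\Sigma_V$ are
\begin{align}
\frac{4(a\cdot b+b\cdot c+a\cdot c)}{ABC}
&\simeq-\frac2B\Big(\frac1A+\frac1C\Big)\,,\\
2(\partial_a+\partial_b+\partial_c)\cdot\frac{(a\cdot c)\,b}{ABC}
&\simeq-\frac1B\Big(\frac1A+\frac1C+\frac A{C^2}+\frac C{A^2}\Big)\,.
\end{align}
By Eq.~\eqref{eq:oneloop}, the integral of $1/(A^{1+s}C^{2-s}B)$ has an overall
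logarithm with coefficient $1/[s(1-s)]$. The two lines thus give $-4/\omega_1$
and $-4/\omega_2$. In total
$\rho_m(0,\delta)=18/\omega_2-4/\omega_1+4/\omega_2$, which is
Eq.~\eqref{eq:rhom}.

\end{document}
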